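\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=27mm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\M}{\mathscr M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\LL}{\mathsf L}
\newcommand{\bA}{\mathbf A}
\newcommand{\bd}{\mathbf d}
\newcommand{\bx}{\mathbf x}
\newcommand{\bt}{\mathbf t}

\title[Intersecting normal translates of sponges]{Weighted topological pressure on fibers and intersecting normal translates of Bedford--McMullen sponges}
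\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the relativised variational principle for the Feng--Huang weighted pressure, for any number of factors and any upper semicontinuous subadditive potential, and deduce its random version. We apply it to intersections of translated Bedford--McMullen sponges. Alibabaei and Tsukamoto computed the Hausdorff dimension of such an intersection for two planar carpets and almost every translation. We prove their formula for every normal translation, in all dimensions and for any number of sponges, and extend it to all ergodic measures. We also find the dimension of the set of translations with large intersection, approximate the typical dimension with an explicit error $O(1/n)$, and characterise the digit sets for which codimensions add.
\end{abstract}

\maketitle

\section{Background}

This paper has two goals. One is to prove the relativised and the random versions of the weighted variational principle of Feng and Huang \cite{FH}. The other is to strengthen the formula of Alibabaei and Tsukamoto \cite{AT} for intersections of translated carpets. We first recall what is known about the two subjects. The results follow in \S\ref{s:main}.

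By a \textbf{dynamical system} $(X,T)$ we understand a continuous self-map, not necessarily invertible, of a compact metrizable space. We write $\M(X)$ for the Borel probability measures on $X$ and $\M^T(X)$ for the invariant ones. We use the conventions $\log0=\sup\emptyset=\dimH\emptyset=-\infty$.

\subsection{Weighted topological pressure}\label{s:def}

Let $(X,T)$, $(Z,R)$ and $(Y_i,S_i)$, $1\le i\le k$, be dynamical systems, and let $\bd^i$ be a metric on $Y_i$. Let $\pi_i\colon X\to Y_i$ and $\rho\colon X\to Z$ be equivariant continuous maps. We assume neither surjectivity nor any relation among these maps. Fix $a_1>0$ and $a_2,\dots,a_k\ge0$. Put $c_i=a_1+\dots+a_i$ and, for $n\ge1$, put $n_i=\lceil c_in\rceil$, with $c_0=n_0=0$. Define a pseudometric on $X$ by
\[
\bd_n(x,y)=\max_{1\le i\le k}\ \max_{0\le j<n_i}\bd^i(\pi_iT^jx,\pi_iT^jy).
\]

A \textbf{subadditive potential} is a sequence of upper semicontinuous functions $f_n\colon X\to[-\infty,\infty)$ with $f_{n+l}\le f_n+f_l\circ T^n$. Fix one, and put
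\[
\varphi_n=\frac{f_{n_1}}{a_1},\qquad F(\mu)=\lim_{n\to\infty}\frac1n\int f_n\,d\mu\quad(\mu\in\M^T(X)).
\]
For $\Omega\subset X$ and $s\in\mathbb R$ let
\[
\Lambda^s_{N,\varepsilon}(\Omega)=\inf\sum_{(A,n)}\exp\Bigl(-sn+\sup_A\varphi_n\Bigr).
\]
The infimum is over countable families of pairs $(A,n)$ such that $n\ge N$, the set $A$ has $\bd_n$-diameter less than $\varepsilon$, and the sets $A$ cover $\Omega$. Let $P(\Omega,\varepsilon)$ be the infimum of those $s$ for which $\Lambda^s_{N,\varepsilon}(\Omega)=0$ for all $N$. If $s<P(\Omega,\varepsilon)$, then $\Lambda^s_{N,\varepsilon}(\Omega)\to\infty$ as $N\to\infty$. The \textbf{weighted pressure} of $\Omega$ is
\[
P(\Omega)=\lim_{\varepsilon\to0}P(\Omega,\varepsilon).
\]
It is monotone and countably stable. Covering by subsets of weighted Bowen balls, as in \cite{FH}, gives the same value.

\begin{theorem}[Feng--Huang 2016]
Suppose that the $\pi_i$ come from a chain of factor maps $X=Y_1\to\dots\to Y_k$, and that the $f_n$ are the Birkhoff sums of a continuous function $f$. Then
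\[
P(X)=\sup_{\mu\in\M^T(X)}\Bigl(\sum_ia_ih_{(\pi_i)_*\mu}(S_i)+\int f\,d\mu\Bigr).
\]
\end{theorem}

Feng and Huang posed the following question in \cite[\S7.3]{FH}.

\begin{problem}\label{prob}
Does this theorem have a relativised version and a random version?
\end{problem}

Alibabaei and Tsukamoto \cite[Theorem 2.1]{AT} proved the relativised version for $k=2$ and zero potential, and proposed its extension to pressure. Yang, Chen, Lin and Zhou \cite{YCLZ} treated random systems over an invertible ergodic compact metric base, also for $k=2$ and zero potential. Yin \cite{Yin} allowed a continuous potential for $k=2$, but worked with a different, combinatorial pressure that originates in \cite{BF,Tsu}. In the unweighted setting, the relativised principle is due to Ledrappier and Walters \cite{LW}, and the subadditive principle to Cao, Feng and Huang \cite{CFH}.

\subsection{Intersections of translated carpets}

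Kenyon and Peres \cite{KP91}, generalising a theorem of Hawkes \cite{Haw}, expressed the dimension of the intersection of randomly translated base-$b$ Cantor sets as a Lyapunov exponent. The self-affine case was settled in \cite[Theorem 2.4]{AT}.

\begin{theorem}[Alibabaei--Tsukamoto 2026]\label{t:AT}
Let $X_0,X_1\subset\mathbb T^2$ be Bedford--McMullen carpets with bases $a\ge b$. For Lebesgue almost every $\bt$, with digits $\tau_1,\tau_2,\dots$,
\[
\dimH\bigl(X_0\cap(X_1+\bt)\bigr)=\lim_{n\to\infty}\frac1n\log_b\sum_{0\le v_1,\dots,v_n<b}\|Q_{\tau_n,v_n}\cdots Q_{\tau_1,v_1}\|^{\log_ab}.
\]
\end{theorem}

The $4\times4$ matrices $Q_{\tau,v}$ are recalled in Remark \ref{r:Q}. The theorem does not tell us whether a given translation is typical, or how large the exceptional set is. Moreover, \cite{AT} leaves open the computation of the limit with certified error bounds. It also announces a sufficient condition for the codimensions of the two carpets to add. We take up all four matters.

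Some related results are known in the conformal case. Fan and Wu \cite{FW} obtained Lyapunov exponents of nonnegative cocycles at all generic points, under a positivity assumption. Products of nonnegative matrices along normal sequences are also studied in \cite{BCG}. Dimension drop for rational slices of the Sierpi\'nski carpet and gasket was proved in \cite{MS,BFS}, and \cite{BFS} contains a multifractal analysis of the slices of the gasket.

\section{Main results}\label{s:main}

\subsection{Relativised variational principle for weighted pressure}

Let $\cZ$ be the pull-back under $\rho$ of the Borel $\sigma$-algebra of $Z$. For a finite Borel partition $\alpha$ of $X$, write $\alpha_p^q=\bigvee_{j=p}^qT^{-j}\alpha$ and $h_\mu(\alpha|R)=\lim_n\frac1nH_\mu(\alpha_0^{n-1}|\cZ)$. Finite Borel partitions $\beta_l$ of the spaces $Y_l$ give rise to partitions
\begin{equation}\label{e:part}
\alpha_i=\bigvee_{l\ge i}\pi_l^{-1}\beta_l,\qquad \xi_n=\bigvee_{i=1}^k\ \bigvee_{n_{i-1}\le j<n_i}T^{-j}\alpha_i .
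\end{equation}
Let $h_i(\mu)$ be the supremum of $h_\mu(\alpha_i|R)$ over all choices of the $\beta_l$. If the maps come from a chain $Y_1\to\dots\to Y_k\to Z$, then $h_i(\mu)$ is the conditional entropy $h_{(\pi_i)_*\mu}(S_i|R)$. Put
\[
\Phi(\mu)=\sum_ia_ih_i(\mu)+F(\mu),\qquad V(\nu)=\sup\{\Phi(\mu)\mid\mu\in\M^T(X),\ \rho_*\mu=\nu\}.
\]
Here $0\cdot\infty=0$, and $\Phi(\mu)=-\infty$ whenever $F(\mu)=-\infty$. In any dynamical system, the \textbf{logarithmic averages} of a measure $\eta$ are
\[
\LL_M\eta=\Bigl(\sum_{j=1}^M\frac1j\Bigr)^{-1}\sum_{j=1}^M\frac{T^j_*\eta}{j}.
\]
Their weak$^*$ limit points are invariant. If $z$ is generic for $\nu$, then $\LL_M\delta_z\to\nu$ by partial summation.

\begin{theorem}\label{t:VP}
The function $p(z)=P(\rho^{-1}(z))$ is Borel, and the following hold.
\begin{enumerate}
\item For every $z\in Z$ and every limit point $\nu$ of $\LL_M\delta_z$, we have $p(z)\le V(\nu)$.
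\item If $\nu\in\M^R(Z)$ is ergodic, then $p(z)=V(\nu)$ for $\nu$-almost every $z$.
\item If $\nu\in\M^R(Z)$ and $V(\nu)>-\infty$, then $\int p\,d\nu=V(\nu)$.
\end{enumerate}
\end{theorem}

The hypothesis in (3) is automatic if $\rho$ is surjective and the $f_n$ are Birkhoff sums of a continuous function. Theorem 2.1 of \cite{AT} is the case $k=2$, $\pi_1=\mathrm{id}$, $(a_1,a_2)=(w,1-w)$, $f_n=0$ of (3). (For $w=0$, take $k=1$.)

The proof rests on logarithmic averaging. It gives the $k$ time windows $[n_{i-1},n_i)$ one and the same limit measure. We can therefore choose the partitions after the measure, as in Misiurewicz's proof \cite{Mis} of the classical principle, and no zero-dimensional extension is needed.

For the random version, let $(\Omega,\mathbb P,\theta)$ be an ergodic measure preserving system on a standard Borel space. Let $\omega\mapsto X_\omega$ be a Borel family of nonempty compact subsets of a compact metric space $X$, and put $\mathcal E=\{(\omega,x)\mid x\in X_\omega\}$. Consider maps
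\[
\Theta\colon\mathcal E\to\mathcal E,\quad\Theta(\omega,x)=(\theta\omega,T_\omega x),\qquad\pi_i\colon\mathcal E\to Y_i,\qquad f_n\colon\mathcal E\to[-\infty,\infty),
\]
which are Borel and are continuous in $x$. Assume that $(f_n)$ is subadditive over $\Theta$ and that $\max_xf_1^+(\omega,x)$ is integrable. Define $P(X_\omega)$ and $\Phi$ by the formulas above, with $\Theta$ in place of $T$ and the projection to $\Omega$ in place of $\rho$.

\begin{corollary}\label{c:random}
Almost surely, $P(X_\omega)$ equals the supremum of $\Phi(\mu)$ over all $\Theta$-invariant probability measures $\mu$ on $\mathcal E$ with marginal $\mathbb P$.
\end{corollary}

Together, these two statements answer Problem \ref{prob}.

\subsection{Intersecting translates of Bedford--McMullen sponges}

Let $b_1>\dots>b_k=b\ge2$ be integers, let $d_i\ge1$, and let $d=d_1+\dots+d_k$. Put
\[
\bA=\mathrm{diag}(b_1I_{d_1},\dots,b_kI_{d_k}),\qquad\cD=\prod_i\{0,\dots,b_i-1\}^{d_i},\qquad c_i=\frac{\log b}{\log b_i},
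\]
and $a_i=c_i-c_{i-1}>0$. We write vectors in blocks, $x=(x^1,\dots,x^k)$, and put $x^{\ge i}=(x^i,\dots,x^k)$. Similar notation applies to words and sequences.

Let $m\ge1$. Nonempty sets $D_0,\dots,D_m\subset\cD$ define \textbf{sponges}
\[
X_r=\Bigl\{\sum_{j\ge1}\bA^{-j}x_j\Bigm|x_j\in D_r\Bigr\}\subset\mathbb T^d .
\]
For $\bt=(t_1,\dots,t_m)\in\mathbb T^{dm}$ we study
\[
E(\bt)=X_0\cap(X_1+t_1)\cap\dots\cap(X_m+t_m).
\]
Put $\Sigma=\cD^m$. A sequence $\tau\in\Sigma^{\mathbb N}$ is the digit expansion of a point $\bt(\tau)\in\mathbb T^{dm}$, and we write $E(\tau)=E(\bt(\tau))$. The sequence is \textbf{normal} if each word of length $n$ occurs in it with frequency $|\Sigma|^{-n}$, for every $n$. The Champernowne sequence over $\Sigma$ is an explicit example.

The \textbf{carry graph} $G$ has the vertices $\kappa\in(\{-1,0,1,2\}^d)^m$. An edge from $\kappa$ to $\kappa'$ is a choice of $(x_0,\dots,x_m)\in\prod_rD_r$ and $\tau\in\Sigma$ such that
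\begin{equation}\label{e:carry}
x_r+\tau_r+\kappa_r'=x_0+\bA\kappa_r\qquad(1\le r\le m).
\end{equation}
We say that this edge \textbf{reads} $\tau$ and \textbf{writes} $x_0$. For $y\in\Sigma^n$, let $W(y)\subset\cD^n$ be the set of words written by the paths that read $y$.

For $W\subset\cD^n$ define nested sums, as in \cite{KP96,BF}, by
\[
\cN_1(x^{>1})=\sum_{x^1}1_W(x),\qquad\cN_i(x^{>i})=\sum_{x^i}\cN_{i-1}(x^{\ge i})^{c_{i-1}/c_i},\qquad\cN(W)=\cN_k .
\]
Thus $\dimH X_r=\log_b\cN(D_r)$ by \cite{KP96}. For a measure $\nu$ on $\Sigma^{\mathbb N}$ invariant under the shift $\sigma$, put
\[
\lambda(\nu)=\lim_{n\to\infty}\frac1n\int\log\cN\bigl(W(\tau_1\cdots\tau_n)\bigr)\,d\nu(\tau).
\]
By subadditivity the limit is an infimum, so $\lambda(\nu)$ is upper semicontinuous in $\nu$. We write $\lambda$ for its value at the uniform Bernoulli measure.

\begin{theorem}\label{t:dim}
\begin{enumerate}
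\item For every ergodic $\nu$, we have $\dimH E(\tau)=\lambda(\nu)/\log b$ for $\nu$-almost every $\tau$.
\item For every normal $\tau$, we have $\dimH E(\tau)=\lambda/\log b$.
\item For every $\varepsilon>0$, the set of $\bt$ with $\dimH E(\bt)\notin\bigl[\frac\lambda{\log b}-\varepsilon,\frac\lambda{\log b}+\varepsilon\bigr]$ has Hausdorff dimension less than $dm$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:Q}
Let $d=2$ and $m=1$, and keep only the vertices in $\{0,1\}^2$. The entry $Q_{\tau,v}(\kappa',\kappa)$ in Theorem \ref{t:AT} counts the edges from $\kappa$ to $\kappa'$ that read $\tau$ and write a digit in row $v$. A path is determined by its last vertex and the words it reads and writes. Hence the sum in Theorem \ref{t:AT} agrees with $\cN(W(\tau_1\cdots\tau_n))$ for this subgraph, up to a bounded factor. Deleting the other vertices does not change $\lambda(\nu)$ if, $\nu$-almost surely, no coordinate of $\tau$ is constantly minimal or constantly maximal. This follows from \eqref{e:kappa} and Proposition \ref{p:comb} below. So (2) says in particular that Theorem \ref{t:AT} holds at every normal translation.
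\end{remark}

The set of translations with large intersection can be measured exactly. Let $\nu^{\ge i}$ be the law of $\tau^{\ge i}$ under $\nu$, and put
\[
\Delta(\nu)=\frac1{\log b}\sum_ia_ih(\nu^{\ge i}).
\]
For ergodic $\nu$ this is the dimension of the corresponding measure on $\mathbb T^{dm}$ \cite{KP96}.

\begin{theorem}\label{t:spec}
For every $\gamma\in\mathbb R$,
\[
\dimH\{\bt\mid\dimH E(\bt)>\gamma\}=\sup\{\Delta(\nu)\mid\nu\text{ ergodic},\ \lambda(\nu)>\gamma\log b\}.
\]
\end{theorem}

We turn to the computation of $\lambda$. Let $C$ be a strongly connected component of $G$, let $S$ be a set of its vertices, and let $y$ be a word. Consider the paths in $C$ that start in $S$ and read $y$. Let $S\cdot y$ be the set of their last vertices and $W(S,y)$ the set of words they write. We call $C$ \textbf{complete} if $C\cdot y\ne\emptyset$ for all $y$. For complete $C$, Lemma \ref{l:sync} produces by a finite search:
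\begin{itemize}
\item[(S1)] a family $\cS$ of nonempty sets of the form $\kappa\cdot y$, which is closed and transitive under the maps $S\mapsto S\cdot y$;
\item[(S2)] a nonempty word $u$ such that, whenever $\kappa'\in\kappa\cdot y$, the set $\kappa'\cdot u$ is either empty or equal to $\kappa\cdot yu$.
\end{itemize}
Let $\varpi$ be the stationary distribution of the Markov chain $S\mapsto S\cdot\tau$ on $\cS$, with $\tau$ uniform in $\Sigma$. Writing $|C|$ for the number of vertices, put
\[
g_n(C)=\sum_{S\in\cS}\sum_{y\in\Sigma^n}\frac{\varpi(S)}{|\Sigma|^n}\log\cN(W(S,y)),\qquad B_C=2\log|C|+2|u|\,|\Sigma|^{|u|}d\log b .
\]

\begin{theorem}\label{t:error}
For every $n\ge1$, with $C$ ranging over the complete components,
\[
\max_C\frac{g_n(C)-B_C}{n}\le\lambda\le\max_C\frac{g_n(C)}n .
\]
In particular, $\lambda=-\infty$ if and only if there is no complete component. Otherwise $\lambda$ can be computed to any prescribed accuracy.
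\end{theorem}

Finally, we determine when codimensions add. Let $p_r$ be the McMullen weights on $D_r$, that is, the maximiser in Lemma \ref{l:N} for $W=D_r$. Write $\mathbf e(x)=e^{2\pi\sqrt{-1}x}$.

\begin{theorem}\label{t:eq}
We have $\lambda/\log b\le\sum_{r=0}^m\dimH X_r-dm$. Equality holds if and only if, for every $i$ and every nonzero $(q_0,\dots,q_m)\in(\mathbb Z^{d_i})^{m+1}$ with $\sum_rq_r=0$, there are $r$ and $j\ge1$ such that
\begin{equation}\label{e:four}
\sum_{x\in D_r,\ x^{>i}=v}p_r(x)\,\mathbf e\bigl(q_r\cdot x^i/b_i^j\bigr)=0\qquad\text{for all }v .
\end{equation}
\end{theorem}

The inequality also follows from Marstrand's slicing bound applied to the product sponge. The point of the theorem is the case of equality.

\begin{example}
Consider two planar carpets with bases $a>b$, and let $N_r(v)$ be the number of digits of $D_r$ in row $v$. Equality holds exactly when both of the following are true for every integer $q\ne0$:
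\begin{itemize}
\item for some $r,j$, we have $\sum_{x:(x,v)\in D_r}\mathbf e(qx/a^j)=0$ for every row $v$;
\item for some $r,j$, we have $\sum_vN_r(v)^{\log_ab}\,\mathbf e(qv/b^j)=0$.
\end{itemize}
Suppose that $a$ is prime and take $q=1$. The cyclotomic polynomial of order $a^j$ divides a nonzero $0$--$1$ polynomial of degree less than $a$ only if $j=1$ and all $a$ coefficients equal $1$. So the inequality is strict unless, in one of the carpets, every nonempty row is full.
\end{example}

\begin{example}\label{ex:num}
Let $a=3$, $b=2$ and $D_0=D_1=\{(0,0),(1,0),(2,0),(1,1)\}$. For this carpet, \cite[Example 2.8]{AT} gives the upper bound $1.215\ldots$ and the uncertified estimate $1.12$. For every normal translation we obtain
\[
1\le\dimH E(\bt)<2\log_23-2=1.1699\ldots .
\]
The upper bound comes from the previous example. The lower bound is checked at the end of \S\ref{s:eq}.
\end{example}

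These results have limits. We give no formula valid for every $\bt$. For translations with unusually small intersection we have only the bound of Theorem \ref{t:dim}(3). Direct evaluation of $g_n(C)$ takes time exponential in $n$.

\subsection{Organization of the paper}

\S\ref{s:pre} collects standard facts. The two inequalities behind Theorem \ref{t:VP} are proved in \S\ref{s:low} and \S\ref{s:up}. In \S\ref{s:comp} we combine them and derive the random version. \S\ref{s:app} treats sponges.

\section{Preliminaries}\label{s:pre}

We use three standard facts; see \cite{LW,Dow} and \cite[\S3]{AT}.
\begin{itemize}
\item[(P1)] The function $\mu\mapsto H_\mu(\alpha|\cZ)$ is concave on $\M(X)$. It is upper semicontinuous at each $\mu$ for which the atoms of $\alpha$ have null boundaries.
\item[(P2)] If the $\beta_l$ run through refining sequences with mesh tending to $0$, then $h_\mu(\alpha_i|R)$ increases to $h_i(\mu)$. The functions $h_i$ and $F$ are Borel and commute with integrals of invariant measures. Hence $\Phi(\int\mu_\omega)=\int\Phi(\mu_\omega)$ whenever $F(\int\mu_\omega)>-\infty$.
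\item[(P3)] For $\eta\in\M(X)$ and $\ell\ge1$,
\[
H_\eta(\alpha_p^{q-1})\le\frac1\ell\sum_{p\le j<q}H_{T^j_*\eta}(\alpha_0^{\ell-1})+\ell\log|\alpha|.
\]
This is obtained by cutting $[p,q)$ into blocks of length $\ell$ in each of the $\ell$ possible ways. The same cutting works for conditional entropies.
\end{itemize}

\begin{lemma}\label{l:borel}
The function $p$ is Borel.
\end{lemma}

\begin{proof}
Since $\bd_n$ is continuous and $\varphi_n$ is upper semicontinuous, the sets of a cover can be enlarged to open sets at an arbitrarily small total cost. An open set containing $\rho^{-1}(z)$ contains all nearby fibers. So $z\mapsto\Lambda^s_{N,\varepsilon}(\rho^{-1}(z))$ is upper semicontinuous. Countably many triples $(s,N,\varepsilon)$ determine $p$.
\end{proof}

\section{Proof of the lower bound for the pressure of fibers}\label{s:low}

Let $\mu\in\M^T(X)$ be ergodic, and let $\mu=\int\mu_z\,d\rho_*\mu(z)$ be its disintegration. We need only one half of a weighted Shannon--McMillan--Breiman theorem (compare \cite{FH,WH}). This half has a short proof that does not require $R$ to be invertible.

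\begin{lemma}\label{l:smb}
For partitions as in \eqref{e:part} and $\mu$-almost every $x$,
\[
\liminf_{n\to\infty}-\frac1n\log\mu_{\rho(x)}(\xi_n(x))\ge\sum_ia_ih_\mu(\alpha_i|R).
\]
\end{lemma}

\begin{proof}
We work in the natural extension of $(X,T,\mu)$ and write $I(\cdot|\cdot)$ for conditional information. The $\sigma$-algebras $T^j\cZ$ increase to an invariant $\sigma$-algebra $\cZ^\infty$. Put $G_i=I(\alpha_i|(\alpha_i)_1^\infty\vee\cZ^\infty)$. The identity
\[
H_\mu(\alpha_0^{n-1}|\cZ)=\sum_{j<n}H_\mu(\alpha|\alpha_1^{n-1-j}\vee T^j\cZ)
\]
and martingale convergence give $\int G_i\,d\mu=h_\mu(\alpha_i|R)$.

Let $\zeta_i=(\alpha_i)_{n_{i-1}}^{n_i-1}$. By the chain rule,
\[
I(\xi_n|\cZ)=\sum_iI(\zeta_i|\mathcal A_i),\qquad\mathcal A_i=\zeta_{i+1}\vee\dots\vee\zeta_k\vee\cZ .
\]
Since $\alpha_i$ refines $\alpha_l$ for $l>i$, the $\sigma$-algebra $\mathcal A_i$ is contained in $\mathcal A_i'=(\alpha_i)_{n_i}^\infty\vee\cZ^\infty$. Conditioning on $\mathcal A_i'$ gives
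\[
\int\exp\bigl(I(\zeta_i|\mathcal A_i')-I(\zeta_i|\mathcal A_i)\bigr)d\mu\le\sum_{A\in\zeta_i}\int\mu(A|\mathcal A_i)\,d\mu=1 .
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely for all large $n$,
\[
I(\zeta_i|\mathcal A_i)+2\log n\ge I(\zeta_i|\mathcal A_i')=\sum_{n_{i-1}\le j<n_i}G_i\circ T^j .
\]
The ergodic theorem finishes the proof.
\end{proof}

\begin{proposition}\label{p:low}
Let $\mu$ be ergodic and let $\Omega\subset X$ be a Borel set with $\mu(\Omega)=1$. Then $P(\Omega\cap\rho^{-1}(z))\ge\Phi(\mu)$ for $\rho_*\mu$-almost every $z$.
\end{proposition}

\begin{proof}
We may assume that $F(\mu)>-\infty$. Fix partitions $\beta_l$ and a small $\delta>0$, and put $h=\sum_ia_ih_\mu(\alpha_i|R)$. Choose a compact subset of each atom of each $\beta_l$. Let $X'$ be the set of $x$ such that $\pi_lx$ lies in a chosen subset for every $l$. We can arrange that $\mu(X')>1-\delta$. Take $\varepsilon>0$ smaller than the distance between any two chosen subsets of the same $Y_l$.

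Let $\Omega_N$ be the set of $x\in\Omega$ such that, for all $n\ge N$,
\[
\mu_{\rho(x)}(\xi_n(x))\le e^{-n(h-\delta)},\qquad\varphi_n(x)\ge n(F(\mu)-\delta),\qquad\#\{j<n_k\mid T^jx\notin X'\}\le\delta n_k .
\]
These sets increase to a set of full measure, by Lemma \ref{l:smb} and the theorems of Kingman and Birkhoff.

Let $n\ge N$ and let $A$ have $\bd_n$-diameter less than $\varepsilon$. The $\xi_n$-names of two points of $A\cap\Omega_N$ agree at every time at which both orbits are in $X'$. So they differ in at most $2\delta n_k$ places. Hence $A\cap\Omega_N$ meets at most $e^{\delta'n}$ atoms of $\xi_n$, where $\delta'$ depends only on $\delta,c_k,|\alpha_1|$ and tends to $0$ with $\delta$.

Put $s=h+F(\mu)-2\delta-\delta'$. It follows that $A\cap\Omega_N\cap\rho^{-1}(z)$ has outer $\mu_z$-measure at most $\exp(-sn+\sup_A\varphi_n)$. Therefore
\[
\Lambda^s_{N,\varepsilon}(\Omega\cap\rho^{-1}(z))\ge\mu_z(\Omega_N)
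\]
for almost every $z$, and the right side is positive for large $N$. Thus $P(\Omega\cap\rho^{-1}(z))\ge s$ almost everywhere. Let $\delta\to0$, and then refine the $\beta_l$.
\end{proof}

\section{Proof of the upper bound for the pressure of fibers}\label{s:up}

\subsection{Dynamical Frostman lemma}

The next lemma adapts \cite[Lemma 3.3]{FH} to our potentials. As there, the duality argument goes back to Howroyd \cite{How}.

\begin{lemma}\label{l:frost}
Let $K\subset X$ be compact and let $s<P(K)$ be real. There are $\varepsilon>0$, $N\ge1$ and $\eta\in\M(K)$ such that
\[
H_\eta(\xi)+\int\varphi_n\,d\eta\ge sn-2
\]
for every $n\ge N$ and every finite Borel partition $\xi$ whose atoms have $\bd_n$-diameter less than $\varepsilon$.
\end{lemma}

\begin{proof}
Choose $s'$ and $\varepsilon$ with $s<s'<P(K,5\varepsilon)$. Choose $N\ge2$ such that $\Lambda^{s'}_{N,5\varepsilon}(K)>1$ and $2n^2\le e^{(s'-s)n}$ for all $n\ge N$. Consider the open sets
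\[
U(x,n,r)=\{y\mid\bd_n(x,y)<\varepsilon,\ \varphi_n(y)<r\}\qquad(x\in X,\ n\ge N,\ r\in\mathbb Z).
\]
We claim that some $\eta\in\M(K)$ satisfies $\eta(U(x,n,r))\le e^{r-sn}$ for all $x,n,r$.

Suppose not. These conditions are closed, so finitely many of them, for sets $U_j=U(x_j,m_j,r_j)$, are already incompatible. Separation of convex sets in finite dimension gives $q_j\ge0$ with
\[
\sum_jq_j1_{U_j}\ge1\ \text{ on }K,\qquad\sum_jq_je^{r_j-sm_j}<1 .
\]
Let $K_n$ be the set of points of $K$ at which $\sum_{m_j=n}q_j1_{U_j}\ge n^{-2}$. The sets $K_n$ cover $K$. The part of $K_n$ on which $\varphi_n=-\infty$ can be covered at zero cost.

For $r\in\mathbb Z$, take a maximal subset of $K_n\cap\{r\le\varphi_n<r+1\}$ whose points have mutual $\bd_n$-distances at least $2\varepsilon$. A set $U_j$ with $m_j=n$ contains at most one of these points, and contains none unless $r<r_j$. So there are at most $n^2\sum_{m_j=n,\,r_j>r}q_j$ points. Their $2\varepsilon$-neighbourhoods in $K_n\cap\{r\le\varphi_n<r+1\}$ cover this set. Summing over $n$ and $r$, we get
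\[
\Lambda^{s'}_{N,5\varepsilon}(K)\le\sum_jq_jm_j^2e^{-s'm_j}\sum_{r<r_j}e^{r+1}\le\sum_j2m_j^2q_je^{r_j-s'm_j}<1 .
\]
This contradiction proves the claim.

For $A\in\xi$ and every real $r$ we now have $\eta(A\cap\{\varphi_n<r\})\le e^{r+1-sn}$. So the function $\psi(x)=sn-1+\log\eta(\xi(x))-\varphi_n(x)$ satisfies $\eta(A\cap\{\psi>y\})\le\eta(A)e^{-y}$ for all $y$. Hence $\int\psi\,d\eta\le1$, which is the assertion.
\end{proof}

\subsection{Construction of invariant measures by logarithmic averaging}

\begin{proposition}\label{p:up}
Let $K$ be a compact subset of a fiber of $\rho$, and let $s<P(K)$ be real. There is $\eta\in\M(K)$ such that every limit point $\mu$ of $\LL_M\eta$ satisfies $\Phi(\mu)\ge s$.
\end{proposition}

\begin{proof}
Take $\varepsilon,N,\eta$ from Lemma \ref{l:frost}, and let $\mu$ be a limit point. Choose partitions $\beta_l$ with mesh less than $\varepsilon$ and $(\pi_l)_*\mu$-null boundaries. The atoms of $\xi_n$ then have $\bd_n$-diameter less than $\varepsilon$. Fix $\ell\ge1$ and a continuous real function $g\ge f_\ell$. Define bounded sequences
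\[
u_0(j)=\frac1\ell\int g\,dT^j_*\eta,\qquad u_i(j)=\frac1\ell H_{T^j_*\eta}\bigl((\alpha_i)_0^{\ell-1}\bigr)=\frac1\ell H_{T^j_*\eta}\bigl((\alpha_i)_0^{\ell-1}\big|\cZ\bigr).
\]
The last equality holds because $T^j_*\eta$ is carried by a single fiber.

Cutting into blocks as in (P3), and using that $f_1$ is bounded above, we get $f_q\le\frac1\ell\sum_{j<q}g\circ T^j+O(1)$ uniformly in $q$. Lemma \ref{l:frost} and (P3) therefore give
\begin{equation}\label{e:scale}
sn\le\sum_{i=1}^k\ \sum_{n_{i-1}\le j<n_i}u_i(j)+\frac1{a_1}\sum_{0\le j<n_1}u_0(j)+O(1)\qquad(n\ge N).
\end{equation}

For any bounded sequence $u$ and any $c>0$,
\begin{equation}\label{e:log}
\sum_{n\le M}\frac1{n^2}\sum_{0\le j<\lceil cn\rceil}u(j)=c\sum_{j=1}^M\frac{u(j)}j+O(1).
\end{equation}
Indeed, for $1\le j<cM$ the coefficient of $u(j)$ on the left is
\[
\sum_{j/c<n\le M}n^{-2}=c/j+O(j^{-2}+M^{-1}),
\]
and the indices between $cM$ and $M$ contribute $O(1)$ on the right.

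Divide \eqref{e:scale} by $n^2$ and sum over $N\le n\le M$. By \eqref{e:log},
\[
s\sum_{j=1}^M\frac1j\le\sum_{j=1}^M\frac1j\Bigl(\sum_{i=1}^ka_iu_i(j)+u_0(j)\Bigr)+O(1).
\]
Concavity of conditional entropy yields
\[
s\le\frac1\ell\sum_ia_iH_{\LL_M\eta}\bigl((\alpha_i)_0^{\ell-1}\big|\cZ\bigr)+\frac1\ell\int g\,d\LL_M\eta+O\Bigl(\frac1{\log M}\Bigr).
\]
The atoms of $(\alpha_i)_0^{\ell-1}$ have $\mu$-null boundaries, since $\mu$ is invariant. By (P1) we may pass to the limit $\mu$. Now let $g$ decrease to $f_\ell$, and then let $\ell\to\infty$. We obtain $s\le\sum_ia_ih_\mu(\alpha_i|R)+F(\mu)$. In particular $F(\mu)>-\infty$, and $\Phi(\mu)\ge s$.
\end{proof}

\section{Completion of the proof of Theorem \ref{t:VP}}\label{s:comp}

\subsection{Proof of Theorem \ref{t:VP}}

Measurability is Lemma \ref{l:borel}.

(1) Let $s<p(z)$, and take $\eta$ from Proposition \ref{p:up} with $K=\rho^{-1}(z)$. We have $\rho_*\LL_M\eta=\LL_M\delta_z$. By compactness, some limit point $\mu$ of $\LL_M\eta$ lies over $\nu$. Hence $V(\nu)\ge s$.

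(2) Almost every point is generic, so $p\le V(\nu)$ almost everywhere. Almost all ergodic components of a measure over $\nu$ lie over $\nu$. By (P2), $V(\nu)$ is thus a supremum over ergodic measures. Apply Proposition \ref{p:low} to a maximising sequence.

(3) Let $\rho_*\mu=\nu$ and $F(\mu)>-\infty$. Apply Proposition \ref{p:low} to the ergodic components of $\mu$ and integrate. We find that $p^-$ is $\nu$-integrable and that $\int p\,d\nu\ge\Phi(\mu)$. Hence $\int p\,d\nu\ge V(\nu)$.

For the converse, let $\nu=\int\nu'\,d\omega(\nu')$ be the ergodic decomposition. By (2), $V$ is Borel on the ergodic measures and $\int p\,d\nu=\int V\,d\omega$. Fix $\bar\mu$ over $\nu$ with $F(\bar\mu)>-\infty$. Grouping its ergodic components by their images, write $\bar\mu=\int\bar\mu_{\nu'}\,d\omega$ with $\bar\mu_{\nu'}$ invariant and lying over $\nu'$.

Fix $L\ge1$. By the Jankov--von Neumann theorem \cite[18.1]{Kec}, there is an $\omega$-measurable choice of invariant measures $\mu_{\nu'}$ over $\nu'$ with $\Phi(\mu_{\nu'})\ge\min(V(\nu'),L)-1/L$. On the set $\mathcal B_j=\{\nu'\mid F(\mu_{\nu'})<-j\}$, replace $\mu_{\nu'}$ by $\bar\mu_{\nu'}$. The integral of the resulting family lies over $\nu$ and has $F>-\infty$. By (P2),
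\[
V(\nu)\ge\int_{\mathcal B_j^c}\bigl(\min(V,L)-1/L\bigr)\,d\omega+\int_{\mathcal B_j}F(\bar\mu_{\nu'})\,d\omega .
\]
Since $\omega(\mathcal B_j)\to0$, we conclude by letting $j\to\infty$ and then $L\to\infty$. \qed

\subsection{Proof of Corollary \ref{c:random}}

Subtracting the Birkhoff sums of $\max_xf_1^+(\omega,x)$ from $f_n$ lowers both sides by the integral of this function. So we may assume that $f_n\le0$.

Let $\mathcal W$ be the space of sequences $(x_j,(y_{i,j})_i,(r_{n,j})_n)_{j\ge0}$ in $X\times\prod_iY_i\times[-\infty,0]^{\mathbb N}$ that satisfy $r_{n+l,j}\le r_{n,j}+r_{l,j+n}$. It is compact and shift invariant. Recording the values of $x$, $\pi_i$ and $f_n$ along orbits embeds $X_\omega$ as a compact set $K_\omega\subset\mathcal W$. This set depends measurably on $\omega$, and $\sigma K_\omega\subset K_{\theta\omega}$.

Regard $\Omega$ as a Borel subset of $[0,1]$. Let $Z$ be the space of sequences $z=(\omega_j,K_j)_{j\ge0}$ with $\omega_j\in[0,1]$, with $K_j\subset\mathcal W$ nonempty and compact, and with $\sigma K_j\subset K_{j+1}$. Let $X'=\{(z,w)\mid w\in K_0\}$. With the Hausdorff topology on compact sets, the shifts make $Z$ and $X'$ dynamical systems. Give $X'$ the potential $(r_{n,0})_n$ and the coordinate maps to the full shifts over the $Y_i$.

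The Borel injection $\omega\mapsto(\theta^j\omega,K_{\theta^j\omega})_j$ is equivariant and carries $\mathbb P$ to an ergodic measure $\nu$. It identifies $\Theta$-invariant measures over $\mathbb P$ with invariant measures on $X'$ over $\nu$, and this identification preserves $\Phi$.

The pressure of a fiber is also unchanged. With the metrics $\sup_j2^{-j}\bd^i$ on the full shifts, the new $\bd_n$ dominates the old one. Conversely, a set of old diameter less than $\varepsilon$ splits into at most $C(\varepsilon)$ sets of new diameter less than $2\varepsilon$, because only boundedly many further coordinates matter. Now apply Theorem \ref{t:VP}(2). \qed

\section{Application to Bedford--McMullen sponges}\label{s:app}

Let $X_G$ be the shift of infinite paths in $G$. Let $\rho\colon X_G\to\Sigma^{\mathbb N}$ give the sequence read, and let $\pi_i$ give the $i$-th block of the sequence written. The potential is zero. Writing $x$ for the sequence written, we have
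\begin{equation}\label{e:hi}
h_i(\mu)=h_\mu(x^{\ge i},\tau)-h_\mu(\tau)=\inf_n\frac1nH_\mu(x^{\ge i}_{1..n}\,|\,\tau_{1..n}),
\end{equation}
where $h_\mu(\cdot)$ denotes the entropy of a process and the infimum is also a limit. So $\Phi$ is affine and upper semicontinuous.

\subsection{Calculating the pressure of fibers}

\begin{lemma}\label{l:geom}
For every $\tau$, we have $P(\rho^{-1}(\tau))=(\log b)\dimH E(\tau)$.
\end{lemma}

\begin{proof}
Let $\chi$ send a path to $\sum_j\bA^{-j}x_{0,j}\in\mathbb T^d$. Summing \eqref{e:carry} along an infinite path with vertices $\kappa_j$ gives
\begin{equation}\label{e:kappa}
\kappa_{r,j}=\sum_{l\ge1}\bA^{-l}(x_{r,j+l}+\tau_{r,j+l}-x_{0,j+l}).
\end{equation}
The case $j=0$ shows that $\chi(\rho^{-1}(\tau))\subset E(\tau)$. Conversely, take a point of $E(\tau)$ and its expansions with digits in $D_0,\dots,D_m$. Then \eqref{e:kappa} defines vectors in $[-1,2]^d$ that satisfy \eqref{e:carry}. They are integral for $j=0$, hence for all $j$. So $\chi(\rho^{-1}(\tau))=E(\tau)$.

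A \textbf{cell} of level $n$ is a set of paths obtained by prescribing the first $n_i$ digits of $x^i$ for each $i$. Its image lies in a box with sides $b_i^{-n_i}\in[b^{-n}/b_1,b^{-n}]$. For small $\varepsilon$, a set of $\bd_n$-diameter less than $\varepsilon$ lies in one cell. Conversely, a set of diameter at most $b^{-n}$ in $\mathbb T^d$ meets boundedly many of these boxes, and each cell splits into at most $C(\varepsilon)$ sets of $\bd_n$-diameter less than $\varepsilon$. Comparing covers gives $P(\Omega)=(\log b)\dimH\chi(\Omega)$ for every $\Omega\subset X_G$.
\end{proof}

\begin{lemma}\label{l:N}
For nonempty $W\subset\cD^n$,
\[
\log\cN(W)=\max_p\sum_ia_iH_p(x^{\ge i}),
\]
where $p$ ranges over probability measures on $W$. The maximiser is unique and has full support. Moreover, $\cN$ is monotone, subadditive under unions and multiplicative under concatenation, and $\cN(\cD^n)=b^{dn}$.
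\end{lemma}

\begin{proof}
We have $\sum_ia_iH_p(x^{\ge i})=\sum_ic_iH_p(x^i|x^{>i})$. Maximise successively over the conditional laws of $x^1,x^2,\dots$, using $\log\sum_je^{y_j}=\max_p(H(p)+\sum_jp_jy_j)$. After $i$ steps, the maximum of the first $i$ terms given $x^{>i}$ is $c_i\log\cN_i(x^{>i})$. It is attained only at a conditional law of full support. Since $c_k=1$, the formula follows. The other properties follow by induction on $i$, because $c_{i-1}/c_i\le1$.
\end{proof}

\begin{proposition}\label{p:comb}
For every invariant $\nu$, we have $V(\nu)=\lambda(\nu)$, and the supremum is attained if it is finite. The same is true for every subgraph of $G$.
\end{proposition}

\begin{proof}
The inequality $V(\nu)\le\lambda(\nu)$ follows from \eqref{e:hi} and Lemma \ref{l:N}, applied conditionally on $\tau_{1..n}$.

Suppose that $\lambda(\nu)>-\infty$. Choose $y\in\Sigma^n$ according to $\nu$, then a word of $W(y)$ according to the maximiser, and then a path that reads $y$ and writes this word. Continue it by one fixed edge, repeated forever, and call the resulting law on edge sequences $\eta_n$. Put $\mu_n=\frac1n\sum_{j<n}\sigma^j_*\eta_n$. Any limit point $\mu$ of $\mu_n$ is invariant, is carried by $X_G$ and lies over $\nu$. For fixed $\ell$, (P3) and concavity give
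\[
n\lambda(\nu)\le\sum_ia_iH_{\eta_n}(x^{\ge i}_{1..n}|\tau_{1..n})\le\frac n\ell\sum_ia_iH_{\mu_n}(x^{\ge i}_{1..\ell}|\tau_{1..\ell})+O(1).
\]
Divide by $n$, pass to the limit $\mu$, and let $\ell\to\infty$. This yields $\lambda(\nu)\le\Phi(\mu)$.
\end{proof}

Theorem \ref{t:dim}(1) now follows from Theorem \ref{t:VP}(2). From Theorem \ref{t:VP}(1) we also get
\begin{equation}\label{e:normalup}
\dimH E(\tau)\le\lambda/\log b\qquad\text{for every normal }\tau .
\end{equation}
Let $\lambda_C$ be the analogue of $\lambda$ for a strongly connected component $C$. An ergodic measure on $X_G$ is carried by a single component. So Proposition \ref{p:comb} gives $\lambda=\max_C\lambda_C$. If $C$ is not complete, then $\lambda_C=-\infty$.

\subsection{Combinatorial preparations}

\begin{lemma}\label{l:sync}
For a complete component $C$, there are a family $\cS$ and a word $u$ satisfying \textup{(S1)} and \textup{(S2)}. They can be found by a finite search.
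\end{lemma}

\begin{proof}
Say that $y$ kills $S$ if $S\cdot y=\emptyset$. If every set of the form $\kappa\cdot y$ could be killed, we could kill the vertices of $C$ one after another, contrary to completeness. So some such set cannot be killed. Among the sets reachable from it, take a closed communicating class $\cS$. This gives (S1).

The relations $R_y=\{(\kappa,\kappa')\mid\kappa'\in\kappa\cdot y\}$, for nonempty words $y$, form a finite semigroup $\mathcal R$ with $R_yR_{y'}=R_{yy'}$. Choose an idempotent $e=R_u$ for which $e\mathcal Re$ has the fewest elements. We recall the standard argument that every $g\in e\mathcal Re$ has a power equal to $e$. Some power $f$ of $g$ is idempotent. Then $f\mathcal Rf\subset e\mathcal Re$, with equality by minimality. So $e\in f\mathcal Rf$, and $e=ef=f$.

Let $\kappa_1,\kappa_2\in\kappa\cdot y$, and let $\kappa_1'\in\kappa_1\cdot u$ and $\kappa_2'\in\kappa_2\cdot u$. Choose a nonempty word $y'$ with $\kappa\in\kappa_1'\cdot y'$, and put $h=R_{y'y}$. The relation $eh$ contains both $(\kappa_1,\kappa_1)$ and $(\kappa_1,\kappa_2)$. Choose $r\ge1$ with $(ehe)^r=e$. Then $e=(eh)^re$ contains $(\kappa_1,\kappa_2')$. So if $\kappa_1\cdot u$ is nonempty, it contains $\kappa_2\cdot u$ for every $\kappa_2\in\kappa\cdot y$. This is (S2).

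Completeness and both constructions involve only finite sets that can be enumerated.
\end{proof}

\begin{lemma}\label{l:gn}
For a complete component $C$, we have $\lambda_C=\inf_ng_n(C)/n$.
\end{lemma}

\begin{proof}
Let $S_0$ have law $\varpi$, let the $\tau_j$ be uniform and independent of each other and of $S_0$, and put $S_j=S_{j-1}\cdot\tau_j$. The process $(S_{j-1},\tau_j)$ is stationary and ergodic. We have $W(S,yy')\subset W(S,y)W(S\cdot y,y')$. By Kingman's theorem, $\frac1n\log\cN(W(S_0,\tau_1\cdots\tau_n))$ tends almost surely to $\inf_ng_n(C)/n$. Since $\varpi$ has full support, the same holds for every fixed initial set in $\cS$. These sets cover $C$, by strong connectivity. Subadditivity of $\cN$ under unions and bounded convergence finish the proof.
\end{proof}

The next proposition is the main step. It joins nearly optimal pieces of paths along a prescribed sequence $\tau$.

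\begin{proposition}\label{p:glue}
Let $C$ be complete, let $n\ge1$ and let $\varepsilon>0$. There is a set $\Gamma\subset\Sigma^{\mathbb N}$ that contains all normal sequences, satisfies $\dimH\bt(\Sigma^{\mathbb N}\setminus\Gamma)<dm$, and has the property that
\[
(\log b)\dimH E(\tau)\ge\frac{g_n(C)-B_C}n-\varepsilon\qquad(\tau\in\Gamma).
\]
\end{proposition}

\begin{proof}
All paths in this proof lie in $C$.

\emph{Step 1: one block.} Let $S\in\cS$ and $y\in\Sigma^n$. Suppose that $y$ contains two disjoint occurrences of $u$. Using the first and the last occurrence, write $y=y'uzuy''$, and call $z$ the \textbf{core}. A path that starts in $S$ and reads $y$ enters the core at some $\kappa\in S\cdot y'u$ and leaves it at some $\kappa'$ with $\kappa'\cdot u\ne\emptyset$. For such a pair, let $W_{\kappa\kappa'}$ be the set of words written by paths from $\kappa$ to $\kappa'$ that read $z$. Fix a pair that maximises $\cN(W_{\kappa\kappa'})$. By Lemma \ref{l:N},
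\[
\cN(W(S,y))\le|C|^2\,b^{d(n-|z|)}\,\cN(W_{\kappa\kappa'}).
\]
Let $p_{S,y}$ be the maximiser for $W_{\kappa\kappa'}$, and let $H_i(S,y)$ be the entropy of $x^{\ge i}$ under $p_{S,y}$. If $y$ has no core, put $|z|=0$ and $H_i(S,y)=0$. In both cases,
\[
\sum_ia_iH_i(S,y)\ge\log\cN(W(S,y))-2\log|C|-(n-|z|)\,d\log b .
\]
The number $n-|z|$ is at most the sum of two waiting times for $u$, one from each end of $y$. For uniform $y$, each has mean at most $|u|\,|\Sigma|^{|u|}$, as one sees by examining disjoint blocks of length $|u|$. So if $S$ has law $\varpi$ and $y$ is uniform, the mean of $\sum_ia_iH_i(S,y)$ is at least $g_n(C)-B_C$.

The distribution $\varpi$ is a convex combination of the stationary distributions of the closed classes of the $n$-step chain $S\mapsto S\cdot y$. Hence there is a closed class $\cS'$ whose stationary means $\bar H_i$ of $H_i$ satisfy
\[
\sum_ia_i\bar H_i\ge g_n(C)-B_C .
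\]

\emph{Step 2: the set $\Gamma$.} Given blocks $y_1,y_2,\ldots\in\Sigma^n$ and $S_0\in\cS'$, put $S_j=S_{j-1}\cdot y_j$. Fix $\delta>0$. Call $y_1\cdots y_L$ \textbf{good} if
\[
\Bigl|\frac1L\sum_{j\le L}H_i(S_{j-1},y_j)-\bar H_i\Bigr|\le\delta\qquad\text{for all $i$ and all }S_0\in\cS'.
\]
By the law of large numbers for finite Markov chains, we can fix $L$ so that the proportion of bad words is less than $\delta$. Cut $\tau$ into consecutive words of length $nL$. Let $\Gamma$ be the set of $\tau$ for which the bad words have upper frequency at most $2\delta$. In a normal sequence these consecutive words are equidistributed \cite{NZ}, so $\Gamma$ contains all normal sequences.

If $\tau\notin\Gamma$, then for infinitely many $M$ more than $2\delta M$ of the first $M$ words are bad. By Hoeffding's inequality, the prefixes with this property correspond to boxes in $\mathbb T^{dm}$ of total volume at most $e^{-2\delta^2M}$. All sides of these boxes are at least $r=b_1^{-nLM}$. So they can be covered by $O(e^{-2\delta^2M}r^{-dm})$ cubes of side $r$. Therefore
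\[
\dimH\bt(\Sigma^{\mathbb N}\setminus\Gamma)\le dm-\frac{2\delta^2}{nL\log b_1}.
\]

Now fix $\tau=y_1y_2\ldots\in\Gamma$ and $S_0\in\cS'$. Put $\delta'=\delta(2+2n\log|\cD|)$. Since $0\le H_i\le n\log|\cD|$, we have
\begin{equation}\label{e:avg}
\Bigl|\frac1J\sum_{j\le J}H_i(S_{j-1},y_j)-\bar H_i\Bigr|\le\delta'\qquad\text{for all $i$ and all large }J .
\end{equation}

\emph{Step 3: joining the cores.} For each block $y_j$ with a core, take the vertices $\kappa,\kappa'$ chosen in Step 1 for $(S_{j-1},y_j)$. Let $\mathbf y$ be the prefix of $\tau$ that ends with this core. Then $\kappa'\in S_0\cdot\mathbf y$, and $S_0\cdot\mathbf y$ belongs to $\cS$. By (S1) and (S2),
\[
\kappa'\cdot u=S_0\cdot\mathbf yu .
\]
Consequently, by reading $\tau$ from $\kappa'$ we can reach every vertex that can be reached from $S_0$ at the start of the next core. This includes the initial vertex chosen for that core. Fix such connecting paths, and also a path from $S_0$ to the first core. If there is a last core, or no core at all, fix any infinite continuation. One exists by K\"onig's lemma, because the sets in $\cS$ are nonempty.

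On the cores, choose paths from $\kappa$ to $\kappa'$ independently, so that the words they write have the laws $p_{S_{j-1},y_j}$. This defines a probability measure $\eta$ on $\rho^{-1}(\tau)$.

\emph{Step 4: the mass of cells.} Let $I_{i,j}$ be minus the logarithm of the probability of the word $x^{\ge i}$ written on the $j$-th core, with $I_{i,j}=0$ if there is no core. For each $i$, these variables are independent and uniformly bounded, with means $H_i(S_{j-1},y_j)$. A cell of level $N$ prescribes $x^{\ge i}$ at the times in $(N_{i-1},N_i]$, where $N_i=\lceil c_iN\rceil$. By the strong law of large numbers and \eqref{e:avg}, the cell $Q_N$ containing an $\eta$-typical path satisfies
\[
-\log\eta(Q_N)\ge\sum_i\ \sum_{N_{i-1}/n<j\le N_i/n}I_{i,j}-O(1)\ge\frac Nn\Bigl(\sum_ia_i\bar H_i-2k\delta'\Bigr)-o(N).
\]
A set of sufficiently small $\bd_N$-diameter lies in one cell. The mass distribution principle thus gives $P(\rho^{-1}(\tau))\ge(g_n(C)-B_C-2k\delta')/n$. Take $\delta$ small and apply Lemma \ref{l:geom}.
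\end{proof}

\subsection{Proofs of Theorems \ref{t:dim}, \ref{t:spec} and \ref{t:error}}

\begin{proof}[Proof of Theorems \ref{t:error} and \ref{t:dim}(2)]
Let $\tau$ be normal. By Proposition \ref{p:glue}, by \eqref{e:normalup} and by Lemma \ref{l:gn},
\[
\max_C\frac{g_n(C)-B_C}n\le(\log b)\dimH E(\tau)\le\lambda\le\max_C\frac{g_n(C)}n
\]
for every $n$. This proves Theorem \ref{t:error}. Letting $n\to\infty$ proves Theorem \ref{t:dim}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:spec}]
We also apply the general theory to $\Sigma^{\mathbb N}$ itself, with the maps $\tau\mapsto\tau^i$, a one-point base and zero potential. As in Lemma \ref{l:geom}, the pressure of a set $\Omega$ is then $(\log b)\dimH\bt(\Omega)$. The functional $\Phi$ becomes $(\log b)\Delta$. Let $\Delta^*$ denote the supremum in the theorem.

Let $\nu$ be ergodic with $\lambda(\nu)>\gamma\log b$. By Theorem \ref{t:dim}(1), $\dimH E(\tau)>\gamma$ on a set of full $\nu$-measure. By Proposition \ref{p:low}, the image of this set has dimension at least $\Delta(\nu)$. This proves the inequality $\ge$.

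For the converse, take a component $C$, with path space $X_C$, and a rational number $s>\gamma\log b$. Put
\[
\cK_{C,s}=\rho_*\{\mu\in\M^\sigma(X_C)\mid\Phi(\mu)\ge s\}.
\]
This set is compact and convex. Let $\Omega_{C,s}$ be the set of $\tau$ for which all limit points of $\LL_M\delta_\tau$ lie in $\cK_{C,s}$.

Suppose that $\dimH E(\tau)>\gamma$. Every infinite path eventually stays in one component, and $\bA^{-1}$ preserves dimension. By countable stability, there are $j$, $C$ and $s$ such that the fiber of $X_C$ over $\sigma^j\tau$ has pressure greater than $s$. The logarithmic averages of $\delta_\tau$ and of $\delta_{\sigma^j\tau}$ have the same limit points. So Proposition \ref{p:up} shows that $\tau\in\Omega_{C,s}$. It therefore suffices to prove
\begin{equation}\label{e:two}
\dimH\bt(\Omega_{C,s})\le\max_{\cK_{C,s}}\Delta\le\Delta^*
\end{equation}
whenever $\cK_{C,s}$ is nonempty.

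Let $\cK'$ be a closed convex neighbourhood of $\cK_{C,s}$ in $\M(\Sigma^{\mathbb N})$. The compact sets
\[
K_J=\{\tau\mid\LL_M\delta_\tau\in\cK'\text{ for all }M\ge J\}
\]
cover $\Omega_{C,s}$. For $\eta\in\M(K_J)$ and $M\ge J$, convexity gives $\LL_M\eta\in\cK'$. By Proposition \ref{p:up}, $\dimH\bt(K_J)$ is at most the maximum of $\Delta$ over the invariant measures in $\cK'$. Shrink $\cK'$ and use the upper semicontinuity of $\Delta$. This gives the first inequality in \eqref{e:two}.

Now let $\mu\in\M^\sigma(X_C)$ with $\Phi(\mu)\ge s$. There are ergodic measures $\mu_j\to\mu$ on $X_C$ with $h(\mu_j)\to h(\mu)$. Indeed, mix $\mu$ with a small multiple of a fully supported Markov measure, and take Markov approximations of high order. For each one-block map $\psi$, both $h(\psi_*\mu)$ and $h(\mu)-h(\psi_*\mu)$ are upper semicontinuous in $\mu$. Hence $h(\psi_*\mu_j)\to h(\psi_*\mu)$. It follows that $\Delta(\rho_*\mu_j)\to\Delta(\rho_*\mu)$, and by \eqref{e:hi} that $\Phi(\mu_j)\to\Phi(\mu)$. For large $j$ we get $\lambda(\rho_*\mu_j)\ge\Phi(\mu_j)>\gamma\log b$. Thus $\Delta(\rho_*\mu)\le\Delta^*$.
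\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dim}(3)]
Let $\gamma=\lambda/\log b+\varepsilon$, or $\gamma=-1$ if $\lambda=-\infty$. The compact set $\{\nu\mid\lambda(\nu)\ge\gamma\log b\}$ does not contain the uniform Bernoulli measure. That measure is the only one at which the upper semicontinuous function $\Delta$ takes its maximal value $dm$. By Theorem \ref{t:spec}, the set $\{\bt\mid\dimH E(\bt)>\gamma\}$ has dimension less than $dm$.

If $\lambda>-\infty$, choose $C$ and $n$ with $(g_n(C)-B_C)/n>\lambda-\varepsilon\log b$. Proposition \ref{p:glue} then shows that $\{\bt\mid\dimH E(\bt)<\lambda/\log b-\varepsilon\}$ also has dimension less than $dm$.
\end{proof}

\subsection{Proof of Theorem \ref{t:eq}}\label{s:eq}

Let $\mu\in\M^\sigma(X_G)$ lie over the uniform Bernoulli measure. Write $\bx=(x_0,\dots,x_m)$ for the process of all digits along the path. Given the last vertex of a finite path, solving \eqref{e:carry} backwards shows that the words $(x_0^{\ge i},\tau^{\ge i})$ and $\bx^{\ge i}$ determine each other. So by \eqref{e:hi},
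\[
h_i(\mu)=h_\mu(\bx^{\ge i})+h_\mu(\tau^{<i}|\bx^{\ge i})-\log|\Sigma|\le h_\mu(\bx^{\ge i})-m\sum_{l\ge i}d_l\log b_l .
\]
The conditional entropy $h_\mu(\tau^{<i}|\bx^{\ge i})$ is the infimum of its normalised $n$-block versions. Hence equality holds exactly when the process $\tau^{<i}$ is independent of the process $\bx^{\ge i}$. Since $\sum_ia_i\sum_{l\ge i}d_l\log b_l=d\log b$, Lemma \ref{l:N} gives
\begin{equation}\label{e:chain}
\Phi(\mu)\le\sum_ia_ih_\mu(\bx^{\ge i})-dm\log b\le\sum_r\log\cN(D_r)-dm\log b .
\end{equation}
The second inequality is an equality exactly when all the digits $x_{r,j}$ are independent, with laws $p_r$. By Proposition \ref{p:comb}, \eqref{e:chain} proves the bound in the theorem.

Consider the following property of a stationary process $\bx$ with values in $\prod_rD_r$.
\begin{itemize}
\item[(U)] For each $i$, conditionally on the whole process $\bx^{>i}$, the point
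\[
\bt^i=\Bigl(\sum_{j\ge1}b_i^{-j}(x^i_{0,j}-x^i_{r,j})\Bigr)_{1\le r\le m}
\]
is uniformly distributed in $\mathbb T^{d_im}$.
\end{itemize}
The point $\bt^i$ has the digit expansion $\tau^i$. So equality in the first inequality of \eqref{e:chain} implies (U).

Conversely, let a stationary process $\bx$ satisfy (U). Almost surely each $\bt^i$ has a unique expansion $\tau^i$. Then \eqref{e:kappa} defines a path, equivariantly in $\bx$, and we obtain an invariant measure $\mu$ on $X_G$. The process $\tau^l$ is a function of $\bx^l$, and it is uniform and independent of $\bx^{>l}$. Apply this for $l=1,2,\dots$ in turn. We find that $\tau$ is uniform and that $\tau^{<i}$ is independent of $\bx^{\ge i}$ for each $i$. Therefore
\begin{equation}\label{e:U}
\lambda\ge\Phi(\mu)=\sum_ia_ih(\bx^{\ge i})-dm\log b\qquad\text{whenever (U) holds.}
\end{equation}
The supremum in Proposition \ref{p:comb} is attained when it is finite. It follows that equality holds in the theorem if and only if the independent process with laws $p_r$ satisfies (U).

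For that process, let $\hat p_r(\cdot|v)$ be the Fourier transform of the conditional law of $x^i$ given $x^{>i}=v$ under $p_r$. The nontrivial characters of $\mathbb T^{d_im}$ correspond to the nonzero tuples $(q_0,\dots,q_m)$ with sum zero. The corresponding conditional Fourier coefficient of $\bt^i$ is
\[
\prod_{j\ge1}\prod_{r=0}^m\hat p_r\bigl(q_r/b_i^j\,\big|\,x^{>i}_{r,j}\bigr).
\]
The factors are $1+O(b_i^{-j})$ uniformly. So there is a fixed $j_0$ such that the product vanishes exactly when some factor with $j\le j_0$ vanishes. The variables $x^{>i}_{r,j}$ are independent, and each takes all its possible values with positive probability. Hence the product vanishes almost surely if and only if, for some pair $(r,j)$, the factor vanishes for all values of $x^{>i}_{r,j}$. This is \eqref{e:four}. \qed

\medskip
It remains to check the lower bound in Example \ref{ex:num}. Independently at each position, choose the pair of rows to be $(0,0)$, $(0,1)$ or $(1,0)$, with probabilities $\frac12,\frac14,\frac14$. Then choose the two digits independently and uniformly in their rows.

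The difference of the rows is distributed as the difference of two fair bits, so $\bt^2$ is uniform. At each position at least one row is full. So, given the rows, the horizontal differences are independent and uniform modulo $3$. For an integer $q=3^{j-1}q'$ with $3\nmid q'$, the $j$-th factor of the conditional Fourier coefficient of $\bt^1$ at $q$ therefore vanishes. Thus (U) holds, and \eqref{e:U} gives
\[
\lambda\ge\tfrac32\log2+(\log_32)\cdot\tfrac32\log3-2\log2=\log2 .
\]

\end{document}
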